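\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vext}{\mathcal V_{ext}}

\title[Inverse scattering for locally perturbed lattices]{Inverse scattering for locally perturbed lattices -- a short proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bl{\aa}sten, Exner, Isozaki, Lassas and Lu proved that the S-matrix determines a local perturbation of a periodic lattice under the Two-Points Condition, both for discrete Hamiltonians and for equilateral quantum graphs. We give a short proof which relies on no earlier inverse result. Its main step is an elementary lemma on vectors with nonnegative entries.
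\end{abstract}

\maketitle

\section{Introduction}

\subsection{The goal of this work}

Replace a finite piece of a periodic lattice by another finite graph. On the resulting graph $\Gamma$, consider the discrete Hamiltonian
\begin{equation}\label{H}
(Hu)(x)=-\frac1{\deg x}\sum_{y\sim x}g_{xy}u(y)+q(x)u(x),
\end{equation}
where $g_{xy}=g_{yx}>0$ and $q(x)\in\mathbb R$ are equal to $1$ and $0$, respectively, outside the new piece. One may also turn the edges into intervals and consider a differential operator on them. The two main results of Bl{\aa}sten, Exner, Isozaki, Lassas and Lu \cite[Theorems 5.10 and 7.2]{BEILL} concern lattices of a class recalled in \S\ref{s:lattice}, and pieces satisfying the Two-Points Condition. We give a new proof of both.
\begin{itemize}
\item The S-matrix of $H$ determines $\Gamma$, $g$ and $q$ (Theorem \ref{main}).
\item The S-matrix of an equilateral quantum graph determines $\Gamma$ (Theorem \ref{quantum}).
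\end{itemize}

The original proof combines two substantial earlier results. The first is the equivalence of the S-matrix and the Dirichlet-to-Neumann (D-N) map, due to Ando, Isozaki and Morioka \cite[Theorem 4.5]{AIM18}. It rests on an exterior boundary value problem, radiation conditions and a Rellich-type theorem. The second is the solution of Gel'fand's problem for finite graphs by Bl{\aa}sten, Isozaki, Lassas and Lu \cite[Theorems 1 and 2]{BILL}, obtained from an analysis of discrete wave fronts.

We also pass through the D-N map, but use neither result. In place of the second, we observe that the D-N map gives the Gram matrix of a family of nonnegative vectors whose supports are balls centered at boundary vertices. A two-paragraph argument shows that this Gram matrix determines the vectors up to a permutation of the coordinates. In place of the first, we extend a solution of the Dirichlet problem by zero. This produces a source which does not radiate, and equality of the S-matrices prevents it from radiating on the other graph. No exterior problem has to be solved.

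Besides textbook analysis, we quote only the facts (F-1) and (F-2) of \S\ref{s:S}. They belong to the direct problem and serve to define the S-matrices.

\subsection{Plan of the work}

The argument has three parts.
\begin{enumerate}
\item Finite graphs (\S\ref{s:finite}): the D-N map determines the graph and the coefficients.
\item Discrete Hamiltonians (\S\ref{s:discrete}): the S-matrix determines the D-N map.
\item Quantum graphs (\S\ref{s:quantum}): restriction to the vertices leads back to the discrete case.
\end{enumerate}
The assumptions keep the labels they have in \cite{BEILL}, which we cite with the numbering of its arXiv version.

\begin{center}
\begin{tabular}{|cc|cc|}\hline
\multicolumn{2}{|c|}{\textbf{Assumptions}}&\multicolumn{2}{c|}{\textbf{Notations}}\\ \hline
(C-1), (C-1)$'$, (C-2)&\S\ref{s:DN}&$H_G$, $b_z$, $\Lambda(\lambda)$&\S\ref{s:DN}\\
(D-1)--(D-4), (E-1)&\S\ref{s:lattice}&$\mathcal F_0$, $P$, $K$, $Q_\pm$, $S(\lambda)$&\S\ref{s:S}\\ \hline
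\end{tabular}
\end{center}

\section{Inverse boundary value problem for a finite graph}\label{s:finite}

\subsection{The D-N map}\label{s:DN}

Let $\mathbb G$ be a finite simple graph without isolated vertices. Its vertex set is the disjoint union of an interior $G$ and a nonempty boundary $\partial G$, and no edge joins two boundary vertices. The edges carry weights $g_{xy}>0$, equal to $1$ on those meeting $\partial G$, and $q$ is a real function on $G$. Throughout the paper, functions on the vertices of a graph are paired by
\begin{equation}\label{ip}
(u,v)=\sum_x u(x)\overline{v(x)}\deg x .
\end{equation}

Applied to functions vanishing on $\partial G$, formula \eqref{H} defines a self-adjoint operator $H_G$ on $\ell^2(G)$. In the orthonormal basis $e_x=\delta_x/\sqrt{\deg x}$ it has the entries
\begin{equation}\label{entries}
(H_Ge_x,e_x)=q(x),\qquad (H_Ge_y,e_x)=-\frac{g_{xy}}{\sqrt{\deg x\,\deg y}}\quad(x\sim y),
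\end{equation}
all others being zero. For $z\in\partial G$, define $b_z\in\ell^2(G)$ by $b_z(x)=1/\deg x$ if $x\sim z$, and $b_z(x)=0$ otherwise. If $\lambda\notin\sigma(H_G)$, the Dirichlet problem
\begin{equation}\label{Dir}
(H-\lambda)u=0\ \text{ on }G,\qquad u=\delta_z\ \text{ on }\partial G
\end{equation}
has exactly one solution, given on $G$ by $(H_G-\lambda)^{-1}b_z$. Up to normalization, the D-N map is the matrix
\begin{equation}\label{DN}
\Lambda_{wz}(\lambda)=\sum_{x\in G,\ x\sim w}u(x)=\big((H_G-\lambda)^{-1}b_z,b_w\big),\qquad w,z\in\partial G .
\end{equation}

Let $\dist$ be the path distance in $\mathbb G$. A point of $Y\subset G$ is \emph{extreme} if, for some $z\in\partial G$, it is strictly closer to $z$ than all other points of $Y$. The following conditions come from \cite{BILL}.

\medskip\noindent
\textbf{(C-1)} Every boundary vertex has exactly one neighbor.

\smallskip\noindent
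\textbf{(C-1)$'$} Any two distinct neighbors of a boundary vertex are adjacent.

\smallskip\noindent
\textbf{(C-2)} (Two-Points Condition) Every $Y\subset G$ with $\sharp Y\ge2$ has at least two extreme points.

\medskip\noindent
Since (C-1) implies (C-1)$'$, we work with the latter.

\subsection{A lemma on nonnegative vectors}

Let $X$ be a finite set, and let $\{f_i\}_{i\in I}$ be vectors in the Euclidean space $\mathbb R^X$, whose standard basis is $\{e_x\}$. We say that $x$ is \emph{exposed in} $Y\subset X$ (by $f_i$) if $Y\cap\supp f_i=\{x\}$ for some $i$.

\begin{lemma}\label{key}
Assume that the $f_i$ have nonnegative entries, and that every $Y\subset X$ has at least $\min(2,\sharp Y)$ exposed points.

\noindent(1) The $f_i$ span $\mathbb R^X$.

\noindent(2) Let $X'$ be a finite set, and let $\{f'_i\}_{i\in I}$ be vectors with nonnegative entries which span $\mathbb R^{X'}$ and satisfy $(f'_i,f'_j)=(f_i,f_j)$ for all $i,j$. Then there is a bijection $\Phi:X\to X'$ such that the linear map $U:e_x\mapsto e_{\Phi(x)}$ sends each $f_i$ to $f_i'$.
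\end{lemma}

\begin{proof}
If $y$ is exposed in $\supp u$ by $f_j$, then
\begin{equation}\label{exposed}
(f_j,u)=f_j(y)u(y)\ne0 .
\end{equation}
Thus no $u\neq0$ is orthogonal to all the $f_j$, which is (1). In (2), both families are spanning and have the same Gram matrix, so $Uf_i=f_i'$ defines an isometry of $\mathbb R^X$ onto $\mathbb R^{X'}$. Let $Y$ be the set of those $x$ for which $Ue_x$ is not a standard basis vector. Suppose that $Y\ne\emptyset$, take $x$ exposed in $Y$ by $f_i$, and put $v=Ue_x$. Then
\[
f_i'=f_i(x)\,v+\sum_{y\notin Y}f_i(y)\,Ue_y .
\]
The $Ue_y$ in the sum are basis vectors orthogonal to $v$, so the sum vanishes on $\supp v$. As $f_i'\ge0$ and $f_i(x)>0$, we get $v\ge0$.

Choose $x'$ with $v(x')>0$ and put $u=U^{-1}e_{x'}$, so that $u(x)=v(x')>0$. Whenever $f_j(x)=0$, the nonnegative vectors $f_j'$ and $v$ are orthogonal, and therefore
\[
(f_j,u)=f_j'(x')=0 .
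\]
A vector $f_j$ exposing a point $y\ne x$ in $\supp u$ would vanish at $x$, contradicting \eqref{exposed}. Hence $\supp u$ has at most one exposed point, and so $\supp u=\{x\}$. Since $\|u\|=1$ and $u(x)>0$, this means $u=e_x$, that is, $Ue_x=e_{x'}$. This contradicts $x\in Y$. Thus $Y=\emptyset$, which is (2).
\end{proof}

\subsection{Determination of the graph}

Objects attached to a second graph are marked by a prime.

\begin{theorem}\label{finite}
Let $\mathbb G$ and $\mathbb G'$ be connected, have the same boundary $\partial G$, and satisfy (C-1)$'$ and (C-2). If $\Lambda(\lambda)=\Lambda'(\lambda)$ for infinitely many $\lambda$, there is a graph isomorphism $\Phi:\mathbb G\to\mathbb G'$ which fixes each point of $\partial G$ and carries $g,q$ to $g',q'$.
\end{theorem}

\begin{proof}
The rational functions $\Lambda$ and $\Lambda'$ coincide. Expanding \eqref{DN} at $\lambda=\infty$ gives
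\begin{equation}\label{moments}
(H_G^kb_z,b_w)=(H_{G'}^kb'_z,b'_w),\qquad z,w\in\partial G,\quad k\ge0 .
\end{equation}
Identify the real functions in $\ell^2(G)$ with $\mathbb R^G$ through the basis $\{e_x\}$, and do the same for $G'$. This changes neither signs nor supports. Take $c$ larger than all values of $q$ and $q'$, and put
\[
f_{z,k}=(c-H_G)^kb_z,\qquad f'_{z,k}=(c-H_{G'})^kb'_z .
\]
By \eqref{moments}, these two families have the same Gram matrix.

By \eqref{entries}, the matrix $c-H_G$ is positive on the diagonal and on the edges, and zero elsewhere. So $f_{z,k}\ge0$, and its support consists of the vertices which can be reached from a neighbor of $z$ by at most $k$ steps inside $G$. A shortest path from $z$ to $x\in G$ meets no other boundary vertex, since by (C-1)$'$ such a vertex could be skipped. Therefore
\[
\supp f_{z,k}=\{x\in G\,;\ \dist(x,z)\le k+1\}.
\]
It follows that every extreme point of a set is exposed in it. By connectedness, so is the point of a singleton. The same holds for $\mathbb G'$, and hence the $f'_{z,k}$ span by Lemma \ref{key}(1).

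Lemma \ref{key}(2) now gives $\Phi:G\to G'$ and $U$ with $Uf_{z,k}=f'_{z,k}$. We have $UH_G=H_{G'}U$, because $U(c-H_G)$ and $(c-H_{G'})U$ both send $f_{z,k}$ to $f'_{z,k+1}$. By \eqref{entries}, $\Phi$ preserves adjacency in $G$. By $Ub_z=b_z'$, it preserves adjacency to each $z\in\partial G$. Consequently it preserves degrees, and \eqref{entries} shows that it preserves $g$ and $q$.
\end{proof}

\begin{remark}
The idea that a signal from an extreme point reaches the boundary without cancellation, which is \eqref{exposed}, is taken from \cite{BILL}. Lemma \ref{key}(1) is a form of the unique continuation property in \cite[Lemma 2.4]{BILL2}. The construction of $U$ from the moments is the usual uniqueness of a minimal realization \cite{Kalman}. Lemma \ref{key}(2) is a uniqueness statement for a symmetric nonnegative matrix factorization. The use of orthogonal maps and zero patterns is standard in that subject, see \cite{HSS,KK}, but we know of no earlier statement of this criterion. For other inverse results on graphs whose structure is given in advance, see \cite{LGGY,MW}.
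\end{remark}

\section{Inverse scattering for the discrete Hamiltonian}\label{s:discrete}

\subsection{Periodic lattices and local perturbations}\label{s:lattice}

Let $\Gamma_0$ be a simple graph of constant finite degree with vertex set $\mathcal V_0=\mathbb Z^d\times\{1,\dots,s\}$, invariant under translations by $\mathbb Z^d$. As in the scattering theory of \cite{AIM16}, on which \cite{BEILL} is based, we take $d\ge2$; for $d=1$, see Remark \ref{rem}(2). Let $H_0$ be the operator \eqref{H} on $\Gamma_0$ with $g\equiv1$ and $q\equiv0$. Its spectrum lies in $[-1,1]$.

The Fourier series $(\mathcal Uf)(\xi)=\mathrm{const}\cdot\sum_nf(n)e^{in\cdot\xi}$ is a unitary map from $\ell^2(\mathcal V_0)$ to $L^2(\mathbb T^d)^s$. It turns $H_0$ into multiplication by a Hermitian matrix $H_0(\xi)$ of trigonometric polynomials. Put $p(\xi,\lambda)=\det(H_0(\xi)-\lambda)$, and let $M_\lambda$ be the zero set of $p(\cdot,\lambda)$ in $\mathbb T^d$. Its zero set in $\mathbb C^d/(2\pi\mathbb Z)^d$ splits into $M^{\mathbb C}_{\lambda,reg}$, where $\nabla_\xi p\ne0$, and $M^{\mathbb C}_{\lambda,sng}$, where $\nabla_\xi p=0$. The assumptions of \cite{BEILL} involve two exceptional sets $\mathcal T_0,\mathcal T_1\subset\sigma(H_0)$, of which $\mathcal T_0$ is finite.

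\medskip\noindent
\textbf{(D-1)} For $\lambda\in\sigma(H_0)\setminus\mathcal T_1$, the set $M^{\mathbb C}_{\lambda,sng}$ is discrete, and every component of $M^{\mathbb C}_{\lambda,reg}$ meets $\mathbb T^d$ in a nonempty real analytic hypersurface.

\smallskip\noindent
\textbf{(D-2)} For $\lambda\notin\mathcal T_0$ and $\xi\in M_\lambda$, the eigenvalue $\lambda$ of $H_0(\xi)$ is simple.

\smallskip\noindent
\textbf{(D-3)} For $\lambda\notin\mathcal T_0$ and $\xi\in M_\lambda$, we have $\nabla_\xi p(\xi,\lambda)\ne0$.

\smallskip\noindent
\textbf{(D-4)} $\mathcal V_0$ is an increasing union of finite connected sets $\Omega_k$ with two properties. (i) Each $\Omega_k$, with its outer neighbors as boundary, satisfies (C-1) and (C-2). (ii) A finitely supported function on $\mathcal V_0$ which solves $(H_0-\lambda)u=0$ at all points of $\mathcal V_0\setminus\Omega_k$, for some $\lambda$, vanishes at these points.

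\medskip
It is understood that $\sigma(H_0)\setminus\mathcal T_1$ contains an interval. Some such restriction is needed for (D-1) to have any content, and this one is used in \cite{BEILL}, in the paragraph preceding Theorem 5.6. Part (i) of (D-4) plays no role in our arguments.

Fix $\Omega=\Omega_{k_0}$ and put $\Vext=\mathcal V_0\setminus\Omega$. Let $\partial G\subset\Vext$ and $N\subset\Omega$ be the sets of endpoints of the edges between $\Vext$ and $\Omega$. A \emph{perturbation in $\Omega$} is a connected simple graph $\Gamma$ whose vertex set $\mathcal V$ is the disjoint union of $\Vext$ and a finite set $G\supset N$. Its edges meeting $\Vext$ are exactly those of $\Gamma_0$ and have weight $1$. The edges inside $G$ and their positive weights are arbitrary, as is the real potential $q$, supported in $G$. Then \eqref{H} defines a bounded self-adjoint operator $H$ on $\ell^2(\mathcal V)$. The edges meeting $G$ form a finite graph $\mathbb G_\Gamma$ with interior $G$ and boundary $\partial G$, as in \S\ref{s:DN}. The last assumption is the following.

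\medskip\noindent
\textbf{(E-1)} $\mathbb G_\Gamma$ is connected and satisfies (C-2), together with (C-1) or merely (C-1)$'$.

\subsection{The S-matrix}\label{s:S}

Let $\lambda\in\sigma(H_0)\setminus(\mathcal T_0\cup\sigma_p(H))$. By (D-3), $M_\lambda$ is a smooth hypersurface. In particular it is a null set, so $\lambda$ is not an eigenvalue of $H_0$. Write $R(\zeta)=(H-\zeta)^{-1}$ and $R_0(\zeta)=(H_0-\zeta)^{-1}$. The definition of the S-matrix requires the following fact \cite[Theorem 7.7]{AIM16}.

\medskip\noindent
\textbf{(F-1)} For finitely supported $h$, the limits $R(\lambda\pm i0)h$ and $R_0(\lambda\pm i0)h$ exist at every vertex.

\medskip\noindent
For almost every $\lambda$, which would be enough for us, this is Fatou's theorem on boundary values of Borel transforms of measures.

Let $\lambda_j(\xi)$ be the eigenvalues of $H_0(\xi)$, and give $M_\lambda$ the measure equal to $dM_\lambda/|\nabla\lambda_j|$ on $\{\lambda_j=\lambda\}$. Let $\mathbf h_\lambda$ be the space of square integrable functions $\phi$ on $M_\lambda$ with $\phi(\xi)\in\ker(H_0(\xi)-\lambda)$. For finitely supported $f$, define $\mathcal F_0f\in\mathbf h_\lambda$ by projecting $(\mathcal Uf)(\xi)$ orthogonally onto this kernel. We use the pairing \eqref{ip} whenever one of the factors has finite support. For $\phi\in\mathbf h_\lambda$, the identity $(f,\mathcal F_0^*\phi)=(\mathcal F_0f,\phi)$ then defines a function $\mathcal F_0^*\phi$ on $\mathcal V_0$. Since $\mathcal F_0(H_0-\lambda)=0$, we have $(H_0-\lambda)\mathcal F_0^*\phi=0$.

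Let $P$ be multiplication by the indicator function of $\Vext\setminus\partial G$. It transfers functions from $\mathcal V_0$ to $\mathcal V$ and back. The operator $K=HP-PH_0$ and its adjoint $K^*=PH-H_0P$ have finitely many nonzero matrix entries. The S-matrix of \cite[\S5.2]{BEILL} is the operator on $\mathbf h_\lambda$ given by
\begin{equation}\label{S}
S(\lambda)=1-2\pi i\,\mathcal F_0Q_+K\mathcal F_0^*,\qquad Q_\pm=P-K^*R(\lambda\pm i0).
\end{equation}

We record two consequences of these definitions. Let $h$ be finitely supported on $\mathcal V$. For nonreal $\zeta$ we have $(H_0-\zeta)PR(\zeta)h=Ph-K^*R(\zeta)h$, and the right-hand side is supported in a fixed finite set. Applying $R_0(\zeta)$ and passing to the limit, we get
\begin{equation}\label{res}
PR(\lambda\pm i0)h=R_0(\lambda\pm i0)Q_\pm h .
\end{equation}
Next, associate with $\phi\in\mathbf h_\lambda$ the \emph{scattering solution}
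\[
\psi_\phi=\big(P-R(\lambda+i0)K\big)\mathcal F_0^*\phi .
\]
From $(H-\lambda)P\mathcal F_0^*\phi=K\mathcal F_0^*\phi$, and by taking adjoints, we obtain
\begin{equation}\label{psi}
(H-\lambda)\psi_\phi=0,\qquad (h,\psi_\phi)=(\mathcal F_0Q_-h,\phi).
\end{equation}

The next fact, from \cite[\S7]{AIM16}, is a second description of the S-matrix. It is needed only in Remark \ref{rem}(1) and in \S\ref{s:quantum}. Let $\mathcal B^*$ be the space of functions $u$ with $\sum_{|n|<r}|Pu(n)|^2=O(r)$. Write $\simeq$ for equality up to a distribution on $\mathbb T^d$ whose Fourier coefficients satisfy the same estimate with $o(r)$.

\medskip\noindent
\textbf{(F-2)} $S(\lambda)$ is unitary. For every solution $u\in\mathcal B^*$ of $(H-\lambda)u=0$ there are unique $\phi^{in},\phi^{out}\in\mathbf h_\lambda$, with components $\phi^{in}_j,\phi^{out}_j$ on $\{\lambda_j=\lambda\}$, such that
\begin{equation}\label{expansion}
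2\pi i\,\mathcal UPu\simeq\sum_{j}\Big(\frac{\phi_j^{out}}{\lambda_j(\xi)-(\lambda+i0)}-\frac{\phi_j^{in}}{\lambda_j(\xi)-(\lambda-i0)}\Big).
\end{equation}
The pairs which occur are exactly those with $\phi^{out}=S(\lambda)\phi^{in}$.

\subsection{From the S-matrix to the D-N map}

The geometric assumption (D-1) enters through the following lemma. The lemma is not new. It is the division argument of Shaban and Vainberg \cite{SV}, which also underlies \cite{KV} and the Rellich-type theorems of \cite{IM,AIM16}. We prove the case we need.

\begin{lemma}\label{division}
Let $\lambda\in\sigma(H_0)\setminus(\mathcal T_0\cup\mathcal T_1)$. If $f$ is finitely supported and $\mathcal F_0f=0$, then $R_0(\lambda\pm i0)f$ is finitely supported.
\end{lemma}

\begin{proof}
Let $F=\mathcal Uf$, and let $C(\xi)$ be the adjugate matrix of $H_0(\xi)-\lambda$. By hypothesis, for almost every $\xi\in M_\lambda$ the vector $F(\xi)$ lies in the range of the Hermitian matrix $H_0(\xi)-\lambda$. This range is annihilated by $C(\xi)$. By continuity, $CF=0$ on $M_\lambda$.

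By (D-1), every component of $M^{\mathbb C}_{\lambda,reg}$ contains a real point. Since $p$ is real on $\mathbb T^d$, near that point the component is the graph of a holomorphic function of $d-1$ coordinates which is real for real arguments. On this graph $CF$ vanishes for real arguments, hence identically. By analytic continuation, $CF=0$ on all of $M^{\mathbb C}_{\lambda,reg}$. Near each point of this set $p$ can be taken as a coordinate, so $W=CF/p$ is holomorphic outside the discrete set $M^{\mathbb C}_{\lambda,sng}$. By Hartogs' theorem it is holomorphic everywhere.

In the variables $t_j=e^{i\xi_j}$, the entries of $W$ are quotients of Laurent polynomials and are holomorphic on $(\mathbb C\setminus\{0\})^d$. Freeze all variables except $t_j$ at generic values. We get rational functions of $t_j$ with poles only at $0$ and $\infty$, of orders bounded independently of the frozen values. As this holds for each $j$, the Laurent series of $W$ is finite. Thus $W=\mathcal Uv$ with $v$ finitely supported, and $(H_0-\lambda)v=f$. Since $\lambda$ is not an eigenvalue of $H_0$, the spectral theorem gives
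\[
R_0(\lambda\pm i\epsilon)f=v\pm i\epsilon R_0(\lambda\pm i\epsilon)v\to v\qquad(\epsilon\downarrow0).\qedhere
\]
\end{proof}

From now on, $\Gamma$ and $\Gamma'$ are two perturbations in $\Omega$.

\begin{lemma}\label{uc}
Let $u$ on $\mathcal V$ and $u'$ on $\mathcal V'$ agree outside a finite set. If $(H-\lambda)u=(H'-\lambda)u'$ on $\Vext$, then $u=u'$ on $\Vext$.
\end{lemma}

\begin{proof}
At a point of $\Vext$, the operators $H$, $H'$ and $H_0$ are given by one formula, which involves only values on $\Vext\cup N$. Apply (D-4)(ii) to the function equal to $u-u'$ on $\Vext\cup N$ and to $0$ on $\Omega\setminus N$.
\end{proof}

Call $\lambda\in\sigma(H_0)\setminus(\mathcal T_0\cup\mathcal T_1)$ \emph{admissible} if it is not an eigenvalue of $H$, $H'$, $H_G$ or $H_{G'}$. There is an interval in which all but countably many points are admissible.

\begin{theorem}\label{StoDN}
If $\lambda$ is admissible and $S(\lambda)=S'(\lambda)$, then $\Lambda(\lambda)=\Lambda'(\lambda)$.
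\end{theorem}

\begin{proof}
We first compare the scattering solutions. For $\phi\in\mathbf h_\lambda$, the function $f=(Q_+K-Q'_+K')\mathcal F_0^*\phi$ is finitely supported, and $\mathcal F_0f=0$ by \eqref{S}. By \eqref{res},
\[
P\psi'_\phi-P\psi_\phi=R_0(\lambda+i0)f,
\]
which is finitely supported by Lemma \ref{division}. Hence \eqref{psi} and Lemma \ref{uc} give $\psi_\phi=\psi'_\phi$ on $\Vext$.

Now fix $z\in\partial G$, and extend the solution $u$ of \eqref{Dir} by zero to $\mathcal V$. The source $h=(H-\lambda)u$ has finite support contained in $\Vext$, so we may also view it as a function on $\mathcal V'$ vanishing on $G'$. By \eqref{psi}, for every $\phi$,
\[
(\mathcal F_0Q'_-h,\phi)=(h,\psi'_\phi)=(h,\psi_\phi)=\big(u,(H-\lambda)\psi_\phi\big)=0 .
\]
Thus $\mathcal F_0Q_-'h=0$. By \eqref{res} and Lemma \ref{division}, the function $u'=R'(\lambda-i0)h$ is finitely supported. It satisfies $(H'-\lambda)u'=h$, so $u'=u$ on $\Vext$ by Lemma \ref{uc}. In particular, $u'$ solves \eqref{Dir} for $\Gamma'$. At $w\in\partial G$, the equality $(H-\lambda)u=(H'-\lambda)u'$ reduces to
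\[
\sum_{x\in G,\ x\sim w}u(x)=\sum_{x\in G',\ x\sim w}u'(x),
\]
that is, to $\Lambda_{wz}(\lambda)=\Lambda'_{wz}(\lambda)$.
\end{proof}

In \cite{AIM18} this implication is deduced from a factorization of the scattering amplitude through boundary operators, analogous to that of Isakov and Nachman \cite{IN}. The proof above uses only the second identity in \eqref{psi}. This is the lattice form of the classical reciprocity between scattering solutions and far fields of sources.

\subsection{The inverse scattering problem}

The case $g\equiv g'\equiv1$ of the next statement contains Theorem 5.10 of \cite{BEILL}.

\begin{theorem}\label{main}
Let $\Gamma_0$ satisfy (D-1)--(D-4), and let $\Gamma$, $\Gamma'$ be perturbations in $\Omega$ satisfying (E-1). Suppose that their S-matrices agree at all energies, or merely at infinitely many admissible ones. Then there is a graph isomorphism $\Phi:\Gamma\to\Gamma'$, equal to the identity on $\Vext$, such that $q'(\Phi(x))=q(x)$ for all $x$ and $g'_{\Phi(x)\Phi(y)}=g_{xy}$ for all $x\sim y$.
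\end{theorem}

\begin{proof}
By Theorem \ref{StoDN}, the D-N maps of $\mathbb G_\Gamma$ and $\mathbb G_{\Gamma'}$ agree at infinitely many energies. Extend the isomorphism of Theorem \ref{finite} by the identity on $\Vext$.
\end{proof}

\begin{remark}\label{rem}
(1) The set $\Omega$ need not be known. Suppose that $\Gamma$ satisfies (E-1) with $\Omega_k$, and $\Gamma'$ with $\Omega_{k'}$, where $k'\le k$. Regard both as perturbations in $\Omega_k$; by (F-2), this does not change the S-matrices. The proof uses (E-1) for $\Gamma'$ only to show that the $f'_{z,m}$ span, so it suffices to see that this property does not depend on the choice of $\Omega$. The orthogonal complement of these vectors is invariant under $H_{G'}$. It is therefore nonzero exactly when $H_{G'}$ has an eigenvector orthogonal to all $b_z'$, that is, when $H'$ has an eigenfunction supported in $G'$. By (D-4)(ii), this means that $H'$ has a finitely supported eigenfunction, a condition in which $\Omega$ does not appear.

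\smallskip\noindent
(2) Theorem \ref{main} also holds for $d=1$, with (F-1) supplied by Fatou's theorem. Hartogs' theorem is then not needed, because $M^{\mathbb C}_{\lambda,sng}$ is empty for all but finitely many $\lambda$. Indeed, put $t=e^{i\xi}$ and factor $\pm p$ into irreducible monic polynomials in $\lambda$ over $\mathbb C[t,t^{-1}]$. By (D-2), for $|t|=1$ the roots of a repeated factor lie in the finite set $\mathcal T_0$, so this factor is independent of $t$. The product of the factors depending on $t$ is thus square-free, and its discriminant with respect to $t$ is a nonzero polynomial in $\lambda$.
\end{remark}

\section{Inverse scattering for equilateral quantum graphs}\label{s:quantum}

Let $\Gamma$ be as in \S\ref{s:lattice}, with $g\equiv1$ and $q\equiv0$. Fix $\ell>0$, $\kappa\in\mathbb R$ and a real function $V\in L^1(0,\ell)$ with $V(t)=V(\ell-t)$. Identify every edge with $[0,\ell]$. The operator $H_{\mathcal E}$ acts on the edges as $-d^2/dt^2+V$. Functions in its domain are continuous on $\Gamma$ and satisfy at each vertex $x$ the $\delta$-coupling condition
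\begin{equation}\label{delta}
\sum_{e\ni x}\partial_tu_e(0)=C_x\,u(x),\qquad C_x=\kappa\deg x,
\end{equation}
where the edges are parametrized starting from $x$.

We recall the standard reduction to the vertices \cite{Cattaneo,Exner}. Let $\varphi(t,\lambda)$ solve $-\partial_t^2\varphi+V\varphi=\lambda\varphi$ with $\varphi=0$ and $\partial_t\varphi=1$ at $t=0$, and define the entire function
\[
E(\lambda)=-\partial_t\varphi(\ell,\lambda)-\kappa\,\varphi(\ell,\lambda).
\]
Suppose that $\varphi(\ell,\lambda)\ne0$. On an edge from $x$ to $y$, the solution with prescribed end values is
\begin{equation}\label{edge}
u_e(t)=\frac{u(y)\varphi(t,\lambda)+u(x)\varphi(\ell-t,\lambda)}{\varphi(\ell,\lambda)} .
\end{equation}
Substitution turns \eqref{delta} into $(Hu)(x)=E(\lambda)u(x)$. Moreover, $\|u_e\|^2_{L^2}$ is comparable to $|u(x)|^2+|u(y)|^2$, uniformly in $e$. Consider the solutions of $(H_{\mathcal E}-\lambda)u=0$ for which the sum of $\|u_e\|_{L^2}^2$ over the edges within distance $r$ of the origin is $O(r)$. We have just seen that restriction to $\mathcal V$ maps them bijectively onto the solutions of $(H-E(\lambda))u=0$ in $\mathcal B^*$.

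The S-matrix $S_{\mathcal E}(\lambda)$ of the quantum graph \cite[\S6.8]{BEILL} sends the incoming amplitude of such a solution to its outgoing amplitude. These amplitudes are the coefficients in the expansion \eqref{expansion} of its vertex values, with $E(\lambda\pm i0)$ in place of $\lambda\pm i0$. We have $E(\lambda\pm i0)=E(\lambda)\pm i0$ where $dE/d\lambda>0$, while the two signs are interchanged where $dE/d\lambda<0$. So, whenever $S(E(\lambda))$ is defined, (F-2) gives
\begin{equation}\label{SE}
S_{\mathcal E}(\lambda)=S(E(\lambda))^{\pm1}\qquad\text{if }\ \varphi(\ell,\lambda)\neq0\ \text{ and }\ \pm\frac{dE}{d\lambda}(\lambda)>0 .
\end{equation}
We can now prove Theorem 7.2 of \cite{BEILL}.

\begin{theorem}\label{quantum}
Let $\Gamma_0$ satisfy (D-1)--(D-4), and let $\Gamma$, $\Gamma'$ be local perturbations satisfying (E-1), made into quantum graphs with the same $\ell$, $V$ and $\kappa$. If their S-matrices agree at all energies, there is a graph isomorphism $\Phi:\Gamma\to\Gamma'$. In particular, $\deg\Phi(x)=\deg x$ and $C'_{\Phi(x)}=C_x$ for every vertex $x$.
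\end{theorem}

\begin{proof}
Let $\nu_1<\nu_2$ be the two lowest Dirichlet eigenvalues of $-d^2/dt^2+V$ on $[0,\ell]$. Then $\varphi(\ell,\lambda)$ vanishes at $\nu_1$ and $\nu_2$, and nowhere between them. By the symmetry of $V$ and Sturm's oscillation theorem, $\varphi(\cdot,\nu_1)$ is even and $\varphi(\cdot,\nu_2)$ is odd about $\ell/2$. Hence $E(\nu_1)=1$ and $E(\nu_2)=-1$. Since $E$ is entire, all but finitely many $\rho\in[-1,1]$ have the form $E(\lambda)$ with $\nu_1<\lambda<\nu_2$ and $dE/d\lambda\ne0$. By \eqref{SE}, $S(\rho)=S'(\rho)$ for all but finitely many admissible $\rho$. Now apply Theorem \ref{main}, together with Remark \ref{rem}(1) if the two graphs satisfy (E-1) with different sets $\Omega_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AIM16} K. Ando, H. Isozaki and H. Morioka, \emph{Spectral properties of Schr\"odinger operators on perturbed lattices}, Ann. Henri Poincar\'e \textbf{17} (2016), 2103--2171.

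\bibitem{AIM18} K. Ando, H. Isozaki and H. Morioka, \emph{Inverse scattering for Schr\"odinger operators on perturbed lattices}, Ann. Henri Poincar\'e \textbf{19} (2018), 3397--3455.

\bibitem{BEILL} E. Bl{\aa}sten, P. Exner, H. Isozaki, M. Lassas and J. Lu, \emph{Inverse problems for locally perturbed lattices -- Discrete Hamiltonian and quantum graph}, Ann. H. Lebesgue \textbf{7} (2024), 267--305; arXiv:2202.00944.

\bibitem{BILL} E. Bl{\aa}sten, H. Isozaki, M. Lassas and J. Lu, \emph{Gel'fand's inverse problem for the graph Laplacian}, J. Spectr. Theory \textbf{13} (2023), 1--45; arXiv:2101.10026.

\bibitem{BILL2} E. Bl{\aa}sten, H. Isozaki, M. Lassas and J. Lu, \emph{Inverse problems for discrete heat equations and random walks for a class of graphs}, SIAM J. Discrete Math. \textbf{37} (2023), 831--863; arXiv:2107.00494.

\bibitem{Cattaneo} C. Cattaneo, \emph{The spectrum of the continuous Laplacian on a graph}, Monatsh. Math. \textbf{124} (1997), 215--235.

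\bibitem{Exner} P. Exner, \emph{A duality between Schr\"odinger operators on graphs and certain Jacobi matrices}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{66} (1997), 359--371.

\bibitem{HSS} K. Huang, N. D. Sidiropoulos and A. Swami, \emph{Non-negative matrix factorization revisited: uniqueness and algorithm for symmetric decomposition}, IEEE Trans. Signal Process. \textbf{62} (2014), 211--224.

\bibitem{IN} V. Isakov and A. Nachman, \emph{Global uniqueness for a two-dimensional semilinear elliptic inverse problem}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3375--3390.

\bibitem{IM} H. Isozaki and H. Morioka, \emph{A Rellich type theorem for discrete Schr\"odinger operators}, Inverse Probl. Imaging \textbf{8} (2014), 475--489.

\bibitem{Kalman} R. E. Kalman, \emph{Mathematical description of linear dynamical systems}, J. SIAM Control Ser. A \textbf{1} (1963), 152--192.

\bibitem{KK} R. Krone and K. Kubjas, \emph{Uniqueness of nonnegative matrix factorizations by rigidity theory}, SIAM J. Matrix Anal. Appl. \textbf{42} (2021), 134--164.

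\bibitem{KV} P. Kuchment and B. Vainberg, \emph{On the structure of eigenfunctions corresponding to embedded eigenvalues of locally perturbed periodic graph operators}, Comm. Math. Phys. \textbf{268} (2006), 673--686.

\bibitem{LGGY} S. Li, Y. Gao, R. Geng and Y. Yang, \emph{Vertex weight reconstruction in the Gel'fand's inverse problem on connected weighted graphs}, arXiv:2407.17222.

\bibitem{MW} A. Moradifam and O. P. Waite, \emph{Inverse wave problems on graphs}, arXiv:2610.21821.

\bibitem{SV} W. Shaban and B. Vainberg, \emph{Radiation conditions for the difference Schr\"odinger operators}, Appl. Anal. \textbf{80} (2001), 525--556.

\end{thebibliography}

\end{document}
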